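# Ground states of spin-3 Bose-Einstein condensates: exact phase regions, existence and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the ground state theory of spin-1 and spin-2 Bose-Einstein condensates (BECs) to spin 3. For the uniform system, we find necessary and sufficient conditions for each of the two ferromagnetic states and the two polar states to be a ground state. When the spin-quintet coupling is positive, we determine the whole phase diagram, which contains two further phases. No symmetry of the minimizer is assumed. For the trapped system with prescribed magnetization, we obtain sharp existence thresholds, exact single mode ground states in all six phases, and the optimal parameter region for reduction to two components.

## 1 Introduction

In an optical trap, a condensate of spin-$F$ atoms is described by $2F+1$ coupled Gross-Pitaevskii equations [8, 13]. The condensation of $^{52}$Cr [6] made $F=3$ a case of experimental interest.

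Bao and Cai [1] reviewed the existence, uniqueness and structure of ground states for $F\le2$. The main structural results are the single mode approximation (SMA) and the reduction to two components, proved for spin 1 by Lin and Chern [11]. For spin 3, the review states the model and leaves its analysis open. Later numerical studies include [3, 16]. Rigorous results for higher spin concern the fully polarized phase [10, 17]. In particular, Wei and Zhen [17] proved the SMA for all $F$ under two sufficient conditions for ferromagnetism.

The difficulty at spin 3 is the minimization of the interaction energy over unit spinors. Diener and Ho [5] obtained a phase diagram by combining analytical and numerical methods; see also [12, 15]. Kawaguchi and Ueda [9] compared the stationary states that have a nontrivial symmetry and found a narrow phase which had been missed. The six states studied below come from these works, and we keep the labels FF, F, D, A, E and J. Such comparisons give upper bounds for the energy, but they do not exclude a better spinor without symmetry.

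Here we prove the matching lower bounds and identify the minimizers. To our knowledge, this was previously done only in part of the fully polarized phase. There are two new ingredients: a pair of sharp quartic inequalities, and a real symmetric matrix which forces a minimizer to have a symmetry axis. One explicit open set of parameters remains unclassified.

Section 2 contains the model and the results. Section 3 treats the ferromagnetic and polar phases, Section 4 the phases E and J, and Section 5 the trapped system. Section 6 describes what remains open.

## 2 Spin-3 BEC

### 2.1 The mathematical model

Let $e_3,\dots,e_{-3}$ be the standard basis of $\mathbb C^7$. The spin matrices $\mathbf f=(f_x,f_y,f_z)$ are given by $f_ze_m=me_m$ and $f_+e_m=\sqrt{12-m(m+1)}\,e_{m+1}$, where $f_+=f_x+if_y$. Time reversal is $\tilde\psi_m=(-1)^m\overline{\psi_{-m}}$, and we call $\psi$ *real* if $\tilde\psi=\psi$. With $Q_{ij}=\frac12(f_if_j+f_jf_i)-4\delta_{ij}$, put
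$$
\rho=|\psi|^2,\quad \mathbf F=\psi^*\mathbf f\psi,\quad \Theta=\tilde\psi^*\psi,\quad N=(\psi^*Q_{ij}\psi),\quad Z=(\tilde\psi^*Q_{ij}\psi).
$$
The matrices $N$ and $Z$ are symmetric and traceless, and $N$ is real. We write
$$
s=|\mathbf F|^2,\qquad t=|\Theta|^2,\qquad n=\operatorname{tr}N^2 .
$$

The interaction [1, Section 6.1] is
$$
W(\psi)=\beta_0\rho^2+\beta_1|\mathbf F|^2+\beta_2|A_{00}|^2+\beta_3\sum_{l=-2}^2|A_{2l}|^2,\qquad A_{Sl}=\sum_{m,m'}\langle 3m;3m'|Sl\rangle\psi_m\psi_{m'} .
$$
We have $|A_{00}|^2=t/7$, and the spherical components of $Z$ are $\sqrt{126}\,A_{2l}$ up to a common phase. As in [5, 9], identity (3.2) below gives
$$
W=b_0\rho^2+b_1s+b_2t+b_3n,
$$
$$
b_0=\beta_0+\frac{5\beta_3}{21},\quad b_1=\beta_1-\frac{5\beta_3}{84},\quad b_2=\frac{\beta_2}{7}-\frac{5\beta_3}{21},\quad b_3=\frac{\beta_3}{126}.
$$

### 2.2 Ground states of the uniform system

Let $w_*=\min_{|\psi|=1}W(\psi)$ and $b=(b_1,b_2,b_3)$. Spinors are *equivalent* if they differ by a phase and a spin rotation. Consider the following states and closed cones.

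| Phase | State | $(s,t,n)$ | Region |
|---|---|---|---|
| FF | $e_3$ | $(9,0,\frac{75}2)$ | $2b_1+15b_3\le0,\ \ 2b_1+5b_3\le0,\ \ b_2\ge9b_1,\ \ b_2\ge9b_1+\frac{75}2b_3$ |
| F | $e_2$ | $(4,0,0)$ | $b_1\le0,\ \ b_2\ge4b_1,\ \ 2b_1+15b_3\ge0$ |
| D | $(e_2+e_{-2})/\sqrt2$ | $(0,1,0)$ | $b_3\ge0,\ \ b_2\le0,\ \ b_2\le4b_1,\ \ b_2\le9b_1+\frac{75}2b_3$ |
| A | $(e_3+e_{-3})/\sqrt2$ | $(0,1,\frac{75}2)$ | $b_3\le0,\ \ b_2\le9b_1,\ \ b_2\le-30b_3,\ \ 4b_2\le6b_1-75b_3$ |

For $b_1,b_2,b_3>0$, put $g=b_1/b_3$ and $a=b_2/b_3$, and define
$$
\zeta_{\rm E}=\sqrt{\tfrac{p_{\rm E}}2}\,(e_3+e_{-3})+\sqrt{1-p_{\rm E}}\,e_0,\qquad p_{\rm E}=\frac{4a+108}{8a+243},\qquad \mu_{\rm E}=\frac{3a}{8a+243},
$$
$$
\zeta_{\rm J}=\sqrt{p_{\rm J}}\,e_3+\sqrt{1-p_{\rm J}}\,e_{-1},\qquad p_{\rm J}=\frac{g+9}{4g+24},\qquad \mu_{\rm J}=\frac{3g}{2g+12}.
$$
Their energies are $b_0+b_3\mu_{\rm E}$ and $b_0+b_3\mu_{\rm J}$. Region E is the part of the open octant where $\mu_{\rm E}\le\mu_{\rm J}$, that is, $a(4-2g)\le81g$. Region J is the part where $a(4-2g)\ge81g$.

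**Theorem 2.1** (phase diagram).

(i) *In each of the six regions the corresponding state minimizes $W$. In the interior of the region, every minimizer is equivalent to it.*

(ii) *Each of the states FF, F, D, A is a minimizer only in its listed region.*

The six regions cover the half-space $\beta_3>0$. Their closures cover all parameters except the open set
$$
\mathcal U=\Big\{b_3<0,\quad 2b_1+5b_3>0,\quad b_2>\min\big(-30b_3,\ \tfrac32b_1-\tfrac{75}4b_3\big)\Big\}.
$$

**Remark 2.1.** In the original parameters, the region FF is
$$
\beta_1\le0,\qquad \beta_3\ge\tfrac{126}5\beta_1,\qquad \beta_2\ge63\beta_1+\max\big(0,-\tfrac{25}{12}\beta_3\big).
$$
At spin 3, the sufficient conditions of [17] are $\beta_1<0$ together with either $\beta_2>63\beta_1$, $\beta_3\ge0$, or $\beta_2>21\beta_1$, $\beta_3>18\beta_1$. The exact region is strictly larger than the closure of their union.

*Example 2.1.* The central values reported for $^{52}$Cr are $(a_0,a_2,a_4,a_6)=(13.5,-7,64,102.5)$ Bohr radii [4, 14, 18]. By the formulas in [1, Section 6.1], they give $b\approx|b_3|(17,24,-1)$, which is interior to region A. The errors in $a_0$ and $a_2$ are large, and dipolar forces are not included.

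### 2.3 Ground states of the trapped system

Let $d\in\{1,2,3\}$, and let $V\ge0$ be continuous with $V(\mathbf x)\to\infty$ as $|\mathbf x|\to\infty$. For $|M|<3$, a ground state is a minimizer of
$$
\mathcal E(\Phi)=\int_{\mathbb R^d}\Big[\frac12|\nabla\Phi|^2+V|\Phi|^2+q\sum_mm^2|\phi_m|^2+\frac12W(\Phi)\Big]d\mathbf x
$$
among $\Phi\in H^1(\mathbb R^d;\mathbb C^7)$ with $\|\Phi\|_2=1$ and $\int F_z(\Phi)=M$. The linear Zeeman energy is constant on this set and is omitted. Let
$$
C_b=\inf_{0\ne\phi\in H^1(\mathbb R^2)}\frac{\|\nabla\phi\|_2^2\|\phi\|_2^2}{\|\phi\|_4^4},\qquad 
\mathcal E_w(\phi)=\int\Big[\frac12|\nabla\phi|^2+V\phi^2+\frac w2\phi^4\Big].
$$
The scalar energy $\mathcal E_w$ is always minimized under $\|\phi\|_2=1$. Outside $\mathcal U$, Theorem 2.1 makes the number $w_*$ in the next two theorems explicit.

**Theorem 2.2** (existence and non-existence). *A ground state exists if $d=1$, or if $d=2$ and $w_*>-C_b$. For $d=3$, a ground state exists if and only if $w_*\ge0$.*

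**Theorem 2.3** (single mode approximation). *Let $q=0$, and suppose that some minimizer of $W$ has $|\mathbf F|\ge|M|$. Then the ground states are exactly the functions $\phi\zeta$, where $\phi$ is a positive minimizer of $\mathcal E_{w_*}$ and $\zeta$ is a minimizer of $W$ with $F_z(\zeta)=M$. The function $\phi$ is unique if $w_*\ge0$. For $d=2$, ground states exist if and only if $w_*>-C_b$.*

The hypothesis holds for all $M$ in region FF, for $|M|\le2$ in region F, for $|M|\le3/(g+6)$ in region J, and for $M=0$ in all regions.

For the magnetized polar system, put
$$
w_{\rm A}=b_0+b_2+\tfrac{75}2b_3,\qquad \kappa=b_1-\tfrac19b_2,\qquad \mathcal P=\{b_3\le0,\ \kappa\ge0,\ b_2\le-\tfrac{45}2b_3\}.
$$
The cone $\mathcal P$ is a proper subcone of region A.

**Theorem 2.4** (two-component case).

(i) *Let $b\in\mathcal P$, $w_{\rm A}\ge0$ and $q\le0$. There is a unique ground state of the form $u_+e_3+u_-e_{-3}$ with $u_\pm>0$. If $q<0$ or $\kappa M\ne0$, every ground state equals $e^{i\theta_+}u_+e_3+e^{i\theta_-}u_-e_{-3}$ for some constants $\theta_\pm$.*

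(ii) *Let $b\notin\mathcal P$, $w_*\ge0$ and $q=0$. There are $M\in(0,3)$, a trap $V$ and $\Lambda>0$ such that, with interaction $\Lambda W$, no ground state is supported on $m=\pm3$.*

The factor $\Lambda$ corresponds to a change in the number of atoms.

## 3 Ferromagnetic and polar phases

In Sections 3 and 4, spinors have norm one. Polynomial identities are made homogeneous by inserting powers of $\rho$, and repeated Cartesian indices are summed.

### 3.1 Basic identities

Let $V_j$ denote the spin-$j$ representation. We use the classical decompositions
$$
\mathrm{Sym}^2V_3=V_0\oplus V_2\oplus V_4\oplus V_6,\qquad \mathrm{Sym}^3V_3=V_1\oplus2V_3\oplus V_4\oplus V_5\oplus V_6\oplus V_7\oplus V_9 .
$$
Identify $\psi$, unitarily and equivariantly, with a symmetric traceless tensor $T_{ijk}$, so that $\tilde\psi$ corresponds to $\overline T$. We also regard $T$ as a $3\times9$ matrix. Put $\mathcal F=\mathbf F\cdot\mathbf f$ and $\mathcal N=N_{ij}Q_{ij}$. For a vector $y$, let $\hat y$ be the matrix $u\mapsto iy\times u$. For symmetric $S$,
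$$
S\hat y+\hat yS=\big((\operatorname{tr}S)y-Sy\big)^{\wedge}.\tag{3.1}
$$

**Lemma 3.1.** *We have $s\le9(1-t)$ and*
$$
|Z|^2=n+30(1-t)-\tfrac{15}2s,\tag{3.2}
$$
$$
Z\overline Z-\overline ZZ=\big(\operatorname{Re}(\psi^*\mathbf f\,\mathcal N\psi)-\tfrac{15}2N\mathbf F\big)^{\wedge},\tag{3.3}
$$
$$
15\,TT^*=5I-N+\tfrac52\hat{\mathbf F},\qquad 15\,TT^{T}=5\Theta I-Z.\tag{3.4}
$$

*Proof.* After a change of phase, $\psi=\chi_1+i\chi_2$ with real orthogonal $\chi_1,\chi_2$. Then $1-t=4|\chi_1|^2|\chi_2|^2$, and $\mathbf F=2i\chi_1^*\mathbf f\chi_2$ has length at most $6|\chi_1||\chi_2|$. This gives the inequality.

The invariants of bidegree $(2,2)$ in $(\psi,\bar\psi)$ form a space of dimension 4. The values of $1,s,t,n$ at $e_3,e_2,e_1,e_0$ are linearly independent, so it suffices to check (3.2) at these points. Both sides equal $0,0,36,24$.

The vector covariants of bidegree $(2,2)$ form a space of dimension 3. At $e_3,e_2,e_1$, the $z$-components of $\mathbf F$, $N\mathbf F$ and $\operatorname{Re}(\psi^*\mathbf f\mathcal N\psi)$ are $(3,2,1)$, $(15,0,-3)$ and $(\frac{225}2,0,\frac{27}2)$, which are independent. At these points both sides of (3.3) correspond to the vector with $z$-component $0,0,36$.

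By the Wigner-Eckart theorem, the spin 0, 1, 2 parts of $T_\psi T_\chi^*$ are constant multiples of $\chi^*\psi$, $\chi^*\mathbf f\psi$, $\chi^*Q\psi$. The constants follow from $\psi=\chi=e_3$, for which $T=((1,i,0)/\sqrt2)^{\otimes3}$ up to a phase. Taking $\chi=\psi$ and $\chi=\tilde\psi$, and using $\tilde\psi^*\mathbf f\psi=0$, gives (3.4). ∎

A critical point of $n-\gamma s-\alpha t$ on the unit sphere satisfies
$$
\mathcal N\psi=\gamma\mathcal F\psi+\alpha\Theta\tilde\psi+\mu\psi,\qquad \mu=n-\gamma s-\alpha t.\tag{3.5}
$$
Introduce the sextic invariants
$$
U_1=\mathbf F\cdot N\mathbf F,\quad U_2=\operatorname{Re}(\overline\Theta\operatorname{tr}NZ),\quad U_3=\operatorname{Re}(\psi^*\mathcal F\mathcal N\psi),\quad U_4=\operatorname{tr}N^3,\quad U_5=|\mathcal N\psi|^2 .
$$
Pairing (3.5) with $\tilde\psi$, $\mathcal F\psi$ and $\mathcal N\psi$ gives
$$
\begin{aligned}
&\operatorname{tr}NZ=(\alpha+\mu)\Theta,\qquad U_2=(\alpha+\mu)t,\qquad U_3=\gamma U_1+(4\gamma+\mu)s,\\
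&U_5=\gamma^2U_1+(4\gamma^2+2\gamma\mu)s+(\alpha^2+2\alpha\mu)t+\mu^2 .
\end{aligned}\tag{3.6}
$$

### 3.2 Two sharp inequalities

**Lemma 3.2.** *The following invariants are nonnegative:*
$$
\begin{aligned}
Y_1&=U_5-15U_4,\\
Y_2&=900-225s-900t-90n-225U_1+240U_2+60U_3-4U_5,\\
Y_3&=125s+30n+50U_1-10U_3+3U_4-U_5 .
\end{aligned}
$$

*Proof. Step 1: a determining set of states.* Let $\mathcal I$ be the space of real rotation invariants of bidegree $(3,3)$ that are even under time reversal. They correspond to real symmetric intertwiners of $\mathrm{Sym}^3V_3$, so $\dim\mathcal I=6+3=9$.

Call $\psi$ *axial* if the indices of its nonzero components differ by at least 3. Write $\langle\cdot\rangle$ for the average with weights $|\psi_m|^2$, and put $\sigma=m^2-4$ and $\nu=N_{zz}=\langle\sigma\rangle$. For axial $\psi$, the vector $\mathbf F$ lies on the $z$-axis, $N=\nu\operatorname{diag}(-\frac12,-\frac12,1)$, and
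$$
n=\tfrac32\nu^2,\quad U_1=\nu F_z^2,\quad U_3=\tfrac32\nu F_z\langle m\sigma\rangle,\quad U_4=\tfrac34\nu^3,\quad U_5=\tfrac94\nu^2\langle\sigma^2\rangle .\tag{3.7}
$$
We use the following axial states, where $0\le p\le1$.

| State | $F_z$ | $\nu$ | $\langle m\sigma\rangle$ | $\langle\sigma^2\rangle$ | $t$ | $U_2$ |
|---|---|---|---|---|---|---|
| $H_p=\sqrt p\,e_3+\sqrt{1-p}\,e_{-2}$ | $5p-2$ | $5p$ | $15p$ | $25p$ | 0 | 0 |
| $I_p=\sqrt{1-p}\,e_2+\sqrt p\,e_{-1}$ | $2-3p$ | $-3p$ | $3p$ | $9p$ | 0 | 0 |
| D | 0 | 0 | 0 | 0 | 1 | 0 |
| A | 0 | 5 | 0 | 25 | 1 | $75/2$ |

On $H_p$, the functions $1,s,n,U_4$ are independent, while $t=U_2=0$. Adding D and A makes all six independent. The three invariants
$$
B_1=12-3s-12t-6n-3U_1-4U_2+4U_4,\qquad B_2=6n+9U_2+U_3-6U_4,\qquad Y_1
$$
vanish on $H_p$, D and A. On $I_p$ they equal $72p-216p^2$, $54p^2+162p^3$ and $486p^3$, which are independent. Hence an element of $\mathcal I$ is determined by its values on the states in the table.

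*Step 2: $Y_1$ and $Y_2$.* Let $X$ be symmetric and traceless, with spherical components $X_l$. The vector $T(\overline X)_i=T_{ijk}\overline{X}_{jk}$ has spherical components
$$
\sum_l\left[\binom2{1+k}\binom4{2+l}\Big/\binom6{3+k+l}\right]^{1/2}\overline{X_l}\,\psi_{k+l},\qquad k=0,\pm1 .
$$
For axial states this gives $90|T(N)|^2=\frac94\nu^2\langle\sigma(\sigma-5)\rangle=Y_1$. By Step 1, this identity holds for all states.

The same formula shows that $T(\overline Z)=0$ on $H_p$, D and A. On $I_p$, the nonzero components of $Z$ are $Z_1=-\sqrt{90p(1-p)}$ and $Z_{-2}=6p$, up to a common phase. Thus $90|T(\overline Z)|^2=216p(5-6p)^2$ there. By Step 1,
$$
90|T(\overline Z)|^2=75B_1+60B_2-4Y_1=Y_2 .
$$

*Step 3: $Y_3$.* The coefficients $\langle3m;20|2m\rangle$ and $\langle3m;10|2m\rangle$ are proportional to $m\sqrt{9-m^2}$ and $\sqrt{9-m^2}$. So there is a linear combination $y(\psi)$ of the spin-2 parts of $\psi\otimes N$ and $\psi\otimes\mathbf F$ whose components on axial states are
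$$
y_m=\sqrt{9-m^2}\,\big(\tfrac32\nu m+5F_z\big)\psi_m .
$$
The function $\frac12(|y(\psi)|^2+|y(\tilde\psi)|^2)$ belongs to $\mathcal I$. By (3.7) it equals $Y_3$ on axial states, and hence everywhere. ∎

**Proposition 3.1** (sharp inequalities). *Every unit spinor satisfies*
$$
n\le15+\tfrac52s+\tfrac{45}2t,\qquad n\le\tfrac{15}2+\tfrac{15}2s+30t .
$$

*Proof.* Take a maximizer of $n-\frac52s-\frac{45}2t$, with value $\mu$. Substitution of (3.6) and $n=\mu+\frac52s+\frac{45}2t$ gives
$$
\begin{aligned}
Y_1+Y_2+5Y_3&=900+400s-900t+60n+25U_1+240U_2+10U_3-8U_5\\
&=(15-\mu)(60+8\mu+30s+120t).
\end{aligned}\tag{3.8}
$$
By Lemma 3.2, $\mu\le15$. At a maximizer of $n-\frac{15}2s-30t$, the corresponding substitution gives $Y_2=2(15-2\mu)(30+\mu)$. Hence $\mu\le\frac{15}2$. ∎

### 3.3 Proof of Theorem 2.1(i) for FF, F, D and A

We have shown that the following functions are nonnegative:
$$
G_1=9-s-9t,\qquad G_2=30-\tfrac{15}2s-30t+n,
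$$
$$
G_3=15+\tfrac52s+\tfrac{45}2t-n,\qquad G_4=\tfrac{15}2+\tfrac{15}2s+30t-n .
$$
So are $s,t,n$. Those that vanish at the four states are
$$
\text{FF}:\ t,G_1,G_2,G_3;\qquad \text{F}:\ t,n,G_2;\qquad \text{D}:\ s,n,G_1,G_2;\qquad \text{A}:\ s,G_1,G_3,G_4 .
$$
In each list, consider the vectors of coefficients of $(s,t,n)$. They satisfy the inequalities defining the region, each with two equalities, and each inequality is an equality for two of them. They are therefore the extreme rays of the region.

Thus, in each region, $W-W(\text{state})$ is a nonnegative combination of the listed functions, and the state is a minimizer. In the interior all coefficients can be taken positive, so every minimizer has the tabulated $(s,t,n)$. It remains to show that these values determine the state.

- **FF.** If $s=9$, then $f_z\psi=3\psi$ after a rotation.
- **F.** If $s=4$ and $N=0$, rotate so that $F_z=2$. Then $\langle m^2\rangle=4$, so $f_z\psi=2\psi$.
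- **D.** If $t=1$ and $N=0$, take $\psi$ real. Rotate a maximum point of $T_{ijk}y_iy_jy_k$ on the unit sphere to the $z$-axis. Then $\psi_0\ne0$ and $\psi_{\pm1}=0$. From $0=\psi^*f_+^2\psi=2\sqrt{120}\,\psi_0\overline{\psi_2}$ we get $\psi_{\pm2}=0$, and $N_{zz}=0$ gives $\psi_0^2=5/9$. A rotation about the $z$-axis fixes the phase of $\psi_3$. So all such states are equivalent.
- **A.** If $t=1$ and $n=\frac{75}2$, then $s=G_3=0$. Hence (3.5) and (3.8) hold with $\mu=15$. They give $\mathcal N\psi=\frac{75}2\psi$ and $Y_1=0$, so $\operatorname{tr}N^3=\frac{375}4$. The eigenvalues of $N$ are then $5,-\frac52,-\frac52$. After a rotation $\langle m^2\rangle=9$, and $s=0$ gives $|\psi_3|=|\psi_{-3}|$. ∎

## 4 The phases E and J

We now minimize $h=n+gs+at$ with $g,a>0$. It suffices to prove the following statement.

**Proposition 4.1.** *Suppose that $\mu_{\rm E}=\mu_{\rm J}=\mu_0$. Then $\min h=\mu_0$. A minimizer with $s=0$ is equivalent to $\zeta_{\rm E}$, and a minimizer with $t=0$ is equivalent to $\zeta_{\rm J}$.*

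Indeed, if $\mu_{\rm E}<\mu_{\rm J}$, lower $g$ to the value $g_0$ at which they agree. The proposition gives $h\ge\mu_{\rm E}+(g-g_0)s$ and identifies the minimizers. If $\mu_{\rm J}<\mu_{\rm E}$, lower $a$ instead.

### 4.1 A commuting matrix

**Lemma 4.1.** *Let $\psi$ satisfy (3.5) with $\gamma\ne0$. Put*
$$
k=2-\frac\alpha{2\gamma},\quad c_1=2+\frac\mu{2\gamma},\quad c_2=\frac{15-2\gamma}{4\gamma},\quad C=N+\gamma\hat{\mathbf F},\quad S=Z-k\Theta I .
$$
*Then $R=S\overline S-c_1C-c_2C^2$ is real and symmetric, and it commutes with $N$, $\hat{\mathbf F}$ and $Z$.*

*Proof.* The anticommutator of $f_j$ and $\mathcal N$ is odd under time reversal. Hence
$$
\tilde\psi^*f_j\mathcal N\psi=\tfrac12\tilde\psi^*[f_j,\mathcal N]\psi=i\epsilon_{jlm}(NZ)_{lm}.
$$
Also $\tilde\psi^*\mathbf f\mathcal F\psi=(Z+4\Theta I)\mathbf F$ and $\tilde\psi^*\mathbf f\tilde\psi=-\mathbf F$. Pairing (3.5) with $f_j\tilde\psi$ therefore gives
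$$
NZ-ZN=\gamma(Z\mathbf F+2k\Theta\mathbf F)^{\wedge}.
$$
By (3.1), this says $CS=S\overline C$.

The real part of the pairing with $f_j\psi$ gives $\operatorname{Re}(\psi^*\mathbf f\mathcal N\psi)=\gamma N\mathbf F+(4\gamma+\mu)\mathbf F$. By (3.3),
$$
S\overline S-\overline SS=Z\overline Z-\overline ZZ=(\gamma-\tfrac{15}2)(N\mathbf F)^{\wedge}+(4\gamma+\mu)\hat{\mathbf F}.
$$
Since $C-\overline C=2\gamma\hat{\mathbf F}$ and $C^2-\overline C^2=-2\gamma(N\mathbf F)^\wedge$, the Hermitian matrix $R$ is real.

From $CS=S\overline C$ we obtain $RC=CR$ and $RS=S\overline R=SR$. Being real, $R$ also commutes with $\overline C$, and hence with $N$ and $\hat{\mathbf F}$. ∎

### 4.2 Symmetry of minimizers

From now on $\mu_{\rm E}=\mu_{\rm J}=\mu_0$. This curve is parametrized by
$$
\mu_0=\frac{3r}8,\qquad g=\frac{6r}{4-r},\qquad a=\frac{243r}{8(1-r)},\qquad 0<r<1 .
$$
Let $\psi$ minimize $h$. It satisfies (3.5) with $\gamma=-g$, $\alpha=-a$ and $0\le\mu=h(\psi)\le\mu_0$. Write $n=\mu_0n'$, $gs=\mu_0s'$ and $at=\mu_0t'$, so that $n'+s'+t'\le1$. With $\|N\|$ the operator norm,
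$$
\|N\|\le\sqrt{\tfrac23n}\le\tfrac12\sqrt r<\tfrac12,\qquad s=\tfrac{4-r}{16}s'<\tfrac14,\qquad t=\tfrac{1-r}{81}t'<\tfrac1{81}.\tag{4.1}
$$

**Lemma 4.2.** *The matrix $R$ is not a multiple of the identity.*

*Proof.* By (3.6) and (3.2), $(a-\mu)^2t\le n|Z|^2\le\frac{243}8n$. Since $\mu\le a/81$, this gives $rt'\le(\frac{81}{80})^2(1-r)n'$. Adding $(1-r)t'$, we find $t'\le(\frac{81}{80})^2(1-r)(1-s')$, that is,
$$
t\le(\tfrac9{80})^2(1-r)^2(1-s').
$$
Now $(1-r)|k|=(260-17r)/32$ and $(1-r)(5-k)=(420-177r)/32$. Therefore
$$
k^2t\le(0.92-0.06r)^2(1-s'),\qquad (5-k)^2t\le(1.48-0.62r)^2(1-s').\tag{4.2}
$$

*A lower bound for $\|S\|$.* The real-linear map $u\mapsto(\operatorname{Re}\bar u_iT_{ijl})_{j,l}$ sends $\mathbb C^3$ into the five-dimensional space of real symmetric traceless matrices. Choose a unit vector $u$ in its kernel. Then $TT^*u+TT^T\bar u=0$, and (3.4) gives
$$
S\bar u=\big(5I-N+\tfrac52\hat{\mathbf F}\big)u+(5-k)\Theta\bar u .
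$$
Pair this with $u$, and use $|u^*\hat{\mathbf F}u|\le\sqrt s\,|u\times\bar u|$ and $|u\times\bar u|^2+|u\cdot u|^2=1$. By (4.1) and (4.2),
$$
\|S\|\ge5-\|N\|-\sqrt{\tfrac{25}4s+(5-k)^2t}\ \ge\ 5-\tfrac12\sqrt r-\max\big\{\tfrac58\sqrt{4-r},\ 1.48-0.62r\big\}.
$$
The function $\frac12\sqrt r+\frac58\sqrt{4-r}$ increases on $[0,1]$ and is less than $1.59$ at $r=1$. Also $\frac12\sqrt r-0.62r\le1/9.92<0.11$. Thus $\|S\|>3.41$, and $\|S\|^2>11.62$.

*An upper bound when $R=c_0I$.* We have $0<c_1\le2$ and $c_2=-(15+2g)/(4g)<0$. Hence
$$
\|S\|^2\le c_0+\frac{c_1^2}{4|c_2|}\le c_0+\frac{4g}{15+2g}=c_0+\frac{8r}{20-r}\le c_0+\frac{8r}{19}.
$$
Taking the trace of $R$ gives $3c_0=|Z|^2+3k^2t+|c_2|(n+2g^2s)$. By (3.2),
$$
c_0\le10+k^2t+\frac{20+7r}{64}n'+\Big(\frac{g(15+2g)}6-\frac52\Big)s .
$$
The last term is at most $s'$, because $g<2$ and $s\le s'/4$. With (4.2) and $n'\le1-s'$, we get
$$
\|S\|^2\le10+\frac{8r}{19}+\max\Big\{1,\ (0.92-0.06r)^2+\frac{20+7r}{64}\Big\}.
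$$
The right side is convex in $r$. It is less than $11.16$ at $r=0$ and less than $11.59$ at $r=1$. This contradicts the lower bound. ∎

**Lemma 4.3.** *After a rotation, $\psi$ is supported either on $\{3,0,-3\}$ or on the odd indices.*

*Proof.* By Lemma 4.2, $R$ has a simple eigenvalue. Rotate its eigenvector to the $z$-axis. By Lemma 4.1, $F_x=F_y=0$, and the $xz$ and $yz$ entries of $N$ and $Z$ vanish.

Write $\psi=\chi_1+i\chi_2$ as in Lemma 3.1. Then $|\chi_j|^2\ge(1-|\Theta|)/2>4/9$. The vanishing just proved means that $\chi_1^*f_+\chi_2=0$, and that $\chi^*(f_+f_z+f_zf_+)\chi=0$ for every $\chi=X\chi_1+Y\chi_2$ with $X,Y\in\mathbb R$. Let $\Pi$ be the plane of these $\chi$.

Define linear forms in $(X,Y)$ by
$$
(\xi_0,\xi_1,\xi_2,\xi_3)=\big(\sqrt{6/5}\,e_0^*\chi,\ e_1^*\chi,\ e_2^*\chi,\ \sqrt{3/5}\,e_3^*\chi\big).
$$
The form $\xi_0$ is real. The two conditions become
$$
\xi_0\xi_1+3\bar\xi_1\xi_2+5\bar\xi_2\xi_3=0,\qquad \xi_0\wedge\xi_1+\bar\xi_1\wedge\xi_2+\bar\xi_2\wedge\xi_3=0,\tag{4.3}
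$$
where $\wedge$ is the determinant of the coefficients. They are preserved by rotations about the $z$-axis and by real changes of $(X,Y)$.

The state $\psi$ is not supported on the even indices. Otherwise (4.1) would give $|\psi_0|^2=|N_{zz}|/4<\frac18$ and
$$
(\tfrac78)^2<(1-|\psi_0|^2)^2=\tfrac s4+|\Theta-\psi_0^2|^2<\tfrac1{16}+(\tfrac19+\tfrac18)^2,
$$
which is false.

*Case 1: $\xi_2=0$.* Then $\xi_0\xi_1=0$, which is the assertion.

*Case 2: $\xi_2\ne0$ and $\xi_2\wedge\bar\xi_2=0$.* We may take $\xi_2=X$. We have $\xi_1\ne0$, since otherwise $\xi_3=0$ and the support is even.

Suppose that $\xi_0$ is not a multiple of $X$. The first equation in (4.3) gives $\xi_1=uX$ and $5\xi_3=-u\xi_0-3\bar uX$. The second then reads $\frac65u\,\xi_0\wedge X=0$, a contradiction. Hence $\xi_0=\lambda X$, and
$$
5\xi_3=-\lambda\xi_1-3\bar\xi_1,\qquad X\wedge(\lambda\xi_1-2\bar\xi_1)=0 .
$$
Since $\dim\Pi=2$, we have $X\wedge\xi_1\ne0$, so $|\lambda|=2$. A rotation through $\pi/2$, if needed, makes $\lambda=2$. Then $\Pi$ lies in the complex span of
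$$
(0,\sqrt6,0,\sqrt{20},0,\sqrt6,0),\qquad(1,0,\sqrt{15},0,\sqrt{15},0,1),\qquad(-\sqrt5,0,\sqrt3,0,-\sqrt3,0,\sqrt5).
$$
The first two span the eigenspaces $f_x=\pm3$, and the third spans $\ker f_x$. Rotating the $x$-axis to the $z$-axis gives support in $\{3,0,-3\}$.

*Case 3: $\eta=\xi_2$ and $\bar\eta$ are independent.* Write $\xi_0=\lambda\eta+\bar\lambda\bar\eta$, $\xi_1=u\eta+v\bar\eta$ and $\xi_3=u'\eta+v'\bar\eta$. Then (4.3) reads
$$
\lambda u+3\bar v=0,\quad \bar\lambda v+5v'=0,\quad \lambda v+\bar\lambda u+3\bar u+5u'=0,\quad \lambda v-\bar\lambda u-\bar u-u'=0 .
$$
Elimination gives $(1+|\lambda|^2)\bar u=-2\bar\lambda u$. If $u=0$, the support is even. So $|\lambda|=1$, and a rotation makes $\lambda=1$. With $\eta=X+iY$, the solutions are
$$
\xi_0=2X,\qquad \xi_1=\tfrac{2iy}3(2X+iY),\qquad \xi_3=\tfrac{2iy}{15}(2X+3iY),\qquad y\in\mathbb R .
$$
Substitution gives
$$
|\chi|^2=K_1X^2+K_2Y^2,\qquad \chi^*Q_{zz}\chi=-\tfrac52K_1X^2,
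$$
where $K_1=\frac{16}3+\frac{512}{135}y^2$ and $K_2>0$. Thus the form $Q_{zz}$ has eigenvalues $-\frac52$ and $0$ on $\Pi$. It follows that $N_{zz}\le-\frac52\cdot\frac49$, contrary to (4.1). ∎

### 4.3 Proof of Proposition 4.1

Suppose first that $\psi$ is supported on $\{3,0,-3\}$, and put $p=1-|\psi_0|^2$. Then $N_{zz}=9p-4$, so $p<\frac12$ by (4.1). Also $|\Theta|=|\psi_0^2-2\psi_3\psi_{-3}|\ge1-2p$. Hence
$$
h\ge\tfrac32(9p-4)^2+a(1-2p)^2\ge\mu_{\rm E}.
$$
Equality forces $p=p_{\rm E}$, $|\psi_3|=|\psi_{-3}|$ and $\psi_3\psi_{-3}\overline{\psi_0}^2>0$. Then $\psi$ is equivalent to $\zeta_{\rm E}$, and $t\neq0$.

Suppose next that $\psi$ is supported on the odd indices. Put $\nu=N_{zz}$ and $P=\overline{\psi_3}\psi_1+\overline{\psi_{-1}}\psi_{-3}$. Then
$$
n=\tfrac32\nu^2+\tfrac12\big|\sqrt{60}\,P+12\overline{\psi_1}\psi_{-1}\big|^2,\qquad t=4|\psi_3\psi_{-3}+\psi_1\psi_{-1}|^2,
$$
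$$
s=\tfrac14(\nu+1)^2-4\big(3|\psi_3|^2-|\psi_{-1}|^2\big)\big(3|\psi_{-3}|^2-|\psi_1|^2\big).
$$
With $k_1=2\sqrt{15}/(5+2g)$ and $k_2=(a-3g)/(a-9g)$, completing squares gives
$$
\begin{aligned}
h-\mu_{\rm J}={}&\frac{g+6}4\Big(\nu+\frac g{g+6}\Big)^2+6(5+2g)\big|P+k_1\overline{\psi_1}\psi_{-1}\big|^2\\
&+4(a-9g)\big|\psi_3\psi_{-3}+k_2\psi_1\psi_{-1}\big|^2+16g\Big(\frac9{5+2g}-\frac a{a-9g}\Big)|\psi_1\psi_{-1}|^2 .
\end{aligned}
$$
Since $a(4-2g)=81g$, the last term vanishes, $a>9g$ and $k_2>1$. This proves $\min h=\mu_0$. At a minimizer with odd support, the first three squares vanish.

If $t=0$, then $\psi_3\psi_{-3}=\psi_1\psi_{-1}=0$ and $P=0$. Since $-3<\nu<5$, the support is $\{3,-1\}$ or $\{-3,1\}$. The value of $\nu$ fixes the weights, and $\psi$ is equivalent to $\zeta_{\rm J}$.

If $s=0$, then $\psi_1\psi_{-1}\ne0$, since otherwise $t=0$ and the previous case would give $s>0$. We may take $\psi_{\pm1}>0$. The numbers $z_1=\psi_3/\psi_{-1}$ and $z_2=\psi_{-3}/\psi_1$ satisfy $\bar z_1+z_2=-k_1$ and $z_1z_2=-k_2$. They are therefore real, and they are the roots of $z^2+k_1z-k_2$. A rotation through $\pi$ about the $x$-axis exchanges them. The equation $F_z=0$ reads
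$$
(3z_1^2-1)\psi_{-1}^2=(3z_2^2-1)\psi_1^2 .
$$
As $z_1^2\ne z_2^2$, it determines $\psi_1/\psi_{-1}$. So all such minimizers are equivalent.

Finally, $\zeta_{\rm E}$ changes sign under the rotation through $\pi$ about the $x$-axis. It thus has odd support with respect to that axis, and it belongs to this class. ∎

### 4.4 Proof of Theorem 2.1(ii)

We first show that none of the four states is a minimizer for $b\in\mathcal U$. There $W=b_0+|b_3|(\gamma s+\alpha t-n)$, with $\gamma>\frac52$ and $\alpha>\min(30,\frac{75}4+\frac32\gamma)$.

On $H_p$ the bracket equals $\gamma(5p-2)^2-\frac{75}2p^2$. It is negative at $p=\frac25$, which excludes F and D. Its derivative at $p=1$ is positive, which excludes FF.

To exclude A, use the states $\sqrt{1-\delta}\,(e_3-e_{-3})/\sqrt2+i\sqrt\delta\,\chi$. The derivative of the bracket at $\delta=0$ is $75+6\gamma-4\alpha$ for $\chi=(e_2+e_{-2})/\sqrt2$, and $120-4\alpha$ for $\chi=(e_1-e_{-1})/\sqrt2$. At least one of these is negative.

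The set of $b$ for which a fixed state minimizes $W$ is convex. If it were larger than the listed cone, it would contain an open set outside that cone. It would then meet $\mathcal U$ or the interior of another region, contradicting the above or part (i). ∎

## 5 The trapped system

### 5.1 Existence and the single mode approximation

Once $w_*$ and its minimizers are known, these arguments are standard; compare [11, 17].

*Proof of Theorem 2.2.* We have $W(\Phi)\ge w_*|\Phi|^4$ and $|\nabla|\Phi||\le|\nabla\Phi|$. Under the stated conditions, these bounds and the Gagliardo-Nirenberg inequality bound $\int(|\nabla\Phi|^2+V|\Phi|^2)$ along a minimizing sequence. The sequence is then precompact in $L^2\cap L^4$, and lower semicontinuity gives a minimizer.

Let $d=3$ and $W(\zeta)=w_*<0$. For a small fixed $\varepsilon$, choose a unit spinor $\zeta'$ with $\varepsilon F_z(\zeta)+(1-\varepsilon)F_z(\zeta')=M$. Take normalized $\phi_1,\phi_2\in C_c^\infty$ with $0\notin\operatorname{supp}\phi_2$. For large $\lambda$, the function
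$$
\sqrt\varepsilon\,\lambda^{3/2}\phi_1(\lambda\mathbf x)\zeta+\sqrt{1-\varepsilon}\,\phi_2(\mathbf x)\zeta'
$$
is admissible. Its energy is at most $O(\lambda^2)-c\lambda^3$ with $c>0$, so $\mathcal E$ is unbounded below. ∎

*Proof of Theorem 2.3.* We have $\mathcal E(\Phi)\ge\mathcal E_{w_*}(|\Phi|)$. By hypothesis, a rotation gives a minimizer $\zeta$ of $W$ with $F_z(\zeta)=M$, and equality holds for $\Phi=\phi\zeta$. So the two infima agree.

For a ground state $\Phi$, the function $\phi=|\Phi|$ minimizes $\mathcal E_{w_*}$. It is positive by the strong maximum principle. The identity
$$
|\nabla\Phi|^2=|\nabla\phi|^2+\phi^2|\nabla(\Phi/\phi)|^2\tag{5.1}
$$
shows that $\Phi/\phi$ is constant, and this constant must minimize $W$.

The remaining claims are known properties of the scalar problem. Its positive minimizer is unique for $w\ge0$, and for $d=2$ a minimizer exists exactly when $w>-C_b$ [2, 7, 17]. ∎

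### 5.2 Reduction to two components

*Proof of Theorem 2.4(i).* With $G_1,G_3$ in homogeneous form,
$$
W=w_{\rm A}\rho^2+\kappa s-\tfrac19\big(b_2+\tfrac{45}2b_3\big)G_1-b_3G_3 .
$$
For $b\in\mathcal P$ this gives
$$
W\ge w_{\rm A}\rho^2+\kappa F_z^2 .\tag{5.2}
$$
For spinors supported on $m=\pm3$, equality holds in (5.2) for every $b$.

We use the mass redistribution of Lin and Chern [11]. Given an admissible $\Phi$, put
$$
\Phi^\pm=\Big(\sqrt{\tfrac{3\pm m}6}\,\phi_m\Big)_m,\qquad u_\pm=|\Phi^\pm| .
$$
The state $u_+e_3+u_-e_{-3}$ has the same $\rho$ and $F_z$ as $\Phi$. Its kinetic energy is no larger, since $|\nabla\Phi|^2=|\nabla\Phi^+|^2+|\nabla\Phi^-|^2$. Its interaction energy is no larger by (5.2), and its Zeeman energy is no larger since $q\le0$.

The problem thus reduces to a two-component system with masses $(3\pm M)/6$ and interaction matrix
$$
\begin{pmatrix}w_{\rm A}+9\kappa&w_{\rm A}-9\kappa\\ w_{\rm A}-9\kappa&w_{\rm A}+9\kappa\end{pmatrix}.
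$$
This matrix is positive semi-definite, so the system has a unique nonnegative minimizer [1, Theorem 2.4]. Both components are positive by the maximum principle.

Let $\Phi$ be any ground state. Then $(u_+,u_-)$ is this minimizer, and (5.1) shows that $\Phi^\pm/u_\pm$ are constant. Suppose that $\phi_m\not\equiv0$ for some $|m|<3$. Then $q=0$ and $u_+/u_-$ is constant, so $F_z=M\rho$. The Euler-Lagrange equations
$$
\big(-\tfrac12\Delta+V+w_{\rm A}\rho\pm3\kappa F_z\big)u_\pm=\mu_\pm u_\pm
$$
give $6\kappa M\rho=\mu_+-\mu_-$. Since $\rho$ is positive and integrable, $\kappa M=0$. Hence, if $q<0$ or $\kappa M\neq0$, only $\phi_{\pm3}$ are nonzero, and they have constant phases. ∎

*Proof of Theorem 2.4(ii).* First let $\kappa<0$, with any $V$, $\Lambda=1$ and any $M\in(0,3)$. A state supported on $m=\pm3$ has energy at least $\mathcal E_{w_{\rm A}+9\kappa}(|\Phi|)$. The minimum of this scalar energy is attained by an admissible state $\phi\zeta$ with $\zeta$ equivalent to $e_3$. If $\Phi$ were a ground state, then by (5.1) the spinor $\Phi/|\Phi|$ would be constant with $|F_z|=3$. This contradicts $|M|<3$.

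Now let $\kappa\ge0$. For a unit spinor put
$$
\delta(\zeta)=W(\zeta)-w_{\rm A}-\kappa s=b_3\big(n-\tfrac{75}2\big)-\tfrac19b_2G_1 .
$$
If $b_3>0$, then $\delta<0$ at $\sqrt p\,e_2+\sqrt{1-p}\,e_{-2}$ for $p$ slightly above $\frac12$. Otherwise $b_2>-\frac{45}2b_3$, and
$$
\delta(H_p)=-(1-p)\big[\tfrac{75}2b_3(1+p)+\tfrac59b_2(1+5p)\big]<0
$$
for $p$ slightly below 1. In both cases we have a spinor $\zeta$ with $M=F_z(\zeta)\in(0,3)$ and
$$
0\le W(\zeta)<K:=w_{\rm A}+\kappa M^2 .
$$

Take $V=\Lambda V_0$, where $V_0$ vanishes on a unit cube and $V_0\ge w_{\rm A}+3\kappa M$ outside a concentric cube of volume $1+\varepsilon$. For a state supported on $m=\pm3$, use
$$
\tfrac12W\ge w_{\rm A}\rho+\kappa MF_z-\tfrac12K\quad\text{inside the larger cube},\qquad V_0\rho\ge w_{\rm A}\rho+\kappa MF_z\quad\text{outside it}.
$$
Integration gives $\mathcal E\ge\frac12\Lambda K(1-\varepsilon)$.

Choose a normalized $\phi$, supported in the unit cube, with $\|\phi\|_4^4\le1+\varepsilon$. Then
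$$
\mathcal E(\phi\zeta)\le\tfrac12\|\nabla\phi\|_2^2+\tfrac12\Lambda W(\zeta)(1+\varepsilon).
$$
This is smaller than $\frac12\Lambda K(1-\varepsilon)$ when $\varepsilon$ is small and $\Lambda$ is large. ∎

## 6 Summary and future perspectives

We have proved the exact regions of six phases of the spin-3 BEC, including the whole phase diagram for $\beta_3>0$. The existence, single mode and two-component theorems for spin 1 and spin 2 were then extended to spin 3, with an optimal cone for the two-component reduction.

The minimizers for $b\in\mathcal U$ are not determined here. We have shown only that they are none of FF, F, D, A; the calculations of [5] predict four further phases, called B, C, G and H. Lemma 4.1 remains valid in $\mathcal U$, but a proof there would also have to treat critical points at which $R$ is scalar. For the trapped system, the structure of ground states remains open for $q>0$, for parameters outside Theorems 2.3 and 2.4, and in the presence of dipolar interactions.

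## References

[1] W. Bao and Y. Cai, Mathematical models and numerical methods for spinor Bose-Einstein condensates, Commun. Comput. Phys. 24 (2018), 899–965; arXiv:1709.03840.

[2] W. Bao and Y. Cai, Mathematical theory and numerical methods for Bose-Einstein condensation, Kinet. Relat. Models 6 (2013), 1–135.

[3] W. Bao, Q. Tang and Y. Yuan, A normalized gradient flow method for computing ground states of spin-2 Bose-Einstein condensates, arXiv:2407.14441.

[4] A. de Paz et al., Phys. Rev. A 90 (2014), 043607.

[5] R. B. Diener and T.-L. Ho, $^{52}$Cr spinor condensate: a biaxial or uniaxial spin nematic, Phys. Rev. Lett. 96 (2006), 190405.

[6] A. Griesmaier et al., Phys. Rev. Lett. 94 (2005), 160401.

[7] Y. Guo and R. Seiringer, On the mass concentration for Bose-Einstein condensates with attractive interactions, Lett. Math. Phys. 104 (2014), 141–156.

[8] T.-L. Ho, Phys. Rev. Lett. 81 (1998), 742.

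[9] Y. Kawaguchi and M. Ueda, Symmetry classification of spinor Bose-Einstein condensates, Phys. Rev. A 84 (2011), 053616.

[10] T. Li, X. Luo, J. Wei and M. Zhen, Uniqueness and symmetry breaking for ground states of spinor Bose-Einstein condensates, preprint, 2025.

[11] L. Lin and I-L. Chern, Proofs of some simplified characterizations of the ground states of spin-1 Bose-Einstein condensates, arXiv:1102.0832.

[12] H. Mäkelä and K.-A. Suominen, Ground states of spin-3 Bose-Einstein condensates for conserved magnetization, arXiv:cond-mat/0610071.

[13] T. Ohmi and K. Machida, J. Phys. Soc. Jpn. 67 (1998), 1822.

[14] B. Pasquiou et al., Phys. Rev. A 81 (2010), 042716.

[15] L. Santos and T. Pfau, Spin-3 chromium Bose-Einstein condensates, Phys. Rev. Lett. 96 (2006), 190404.

[16] T. Tian, Y. Cai, X. Wu and Z. Wen, Ground states and their characterization of spin-$F$ Bose-Einstein condensates, arXiv:1907.01194.

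[17] J. Wei and M. Zhen, Complete classification and symmetry breaking of ground states in spin-$F$ Bose-Einstein condensates, arXiv:2612.42815.

[18] J. Werner et al., Observation of Feshbach resonances in an ultracold gas of $^{52}$Cr, Phys. Rev. Lett. 94 (2005), 183201.
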